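\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\IC}{\mathbf{C}}
\newcommand{\IQ}{\mathbf{Q}}
\newcommand{\IR}{\mathbf{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Teichm\"uller curves in genus three and \\ the flatness of eigenplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Bainbridge, Habegger and M\"oller that the algebraically
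  primitive Teichm\"uller curves in genus three are finite in number. It treats all strata at once
  and applies unchanged in every genus $g\geq 3$.

  Real multiplication and the torsion condition single out $g$ planes in relative cohomology which
  are flat along such a curve. We show, by differentiating twice, that one of these planes remains
  flat on the Zariski closure of a suitable infinite family of curves. Galois conjugation then
  forces this closure to consist of a single curve. The proof uses no height bounds, computer
  calculations, measure rigidity or functional transcendence.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

The group $\GL_2^+(\IR)$ acts on the space $\Omega\cM_g$ of pairs $(X,\omega)$, where $X$ is a
compact Riemann surface of genus $g$ and $\omega\neq 0$ is a holomorphic one-form. The stabilizer
$\SL(X,\omega)\subset\SL_2(\IR)$ of a pair is its \emph{Veech group}. When this group is a lattice,
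$(X,\omega)$ is a \emph{Veech surface}, and its orbit projects to an algebraic curve in $\cM_g$, a
\emph{Teichm\"uller curve}. The traces of the Veech group generate the \emph{trace field}
$F\subset\IR$, of degree at most $g$. The surface and the curve are \emph{algebraically primitive}
if $[F:\IQ]=g$.

Calta \cite{Cal} and McMullen \cite{McM} found infinitely many algebraically primitive curves in
$\cM_2$. Bainbridge, Habegger and M\"oller \cite{BHM} proved that $\cM_3$ contains only finitely
many, and this was extended to higher genus in \cite{EFW} and \cite{Ham}. The purpose of this paper
is to give a simple proof of these results.

\begin{theorem}
  \label{thm:main}
  For every $g\geq 3$, and in particular for $g=3$, the number of algebraically primitive
  Teichm\"uller curves in $\cM_g$ is finite.
\end{theorem}

Like \cite{BHM}, we start from M\"oller's real multiplication and torsion theorems. Beyond these we
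quote only standard facts on strata and Veech groups, and the regularity of the Gauss--Manin
connection. All of these inputs are stated in \S\ref{sec:background}. None is a finiteness
statement, and all hold equally in genus two. The proof has three steps.

\paragraph{Eigenplanes.}

Along an algebraically primitive orbit, cohomology relative to the zeros of $\omega$ has a flat
splitting $V_0\oplus V_1\oplus\dots\oplus V_g$. Here $V_0$ is the purely relative part, $V_1$ is the
tangent plane of the orbit, and $V_2,\dots,V_g$ are the Galois conjugates of $V_1$. We call
$V_1,\dots,V_g$ the \emph{eigenplanes}. Each of them contains a holomorphic one-form. They lift the
orbit to a bundle of Grassmannians over the stratum. If there are infinitely many orbits, we take a
minimal subvariety of this bundle containing infinitely many lifts.

\paragraph{The second fundamental form.}

On this subvariety the planes need not be flat, and the motion of $V_j$ towards $V_i$ is measured by
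a one-form $\theta_{ij}$. By period coordinates, a deformation which fixes $V_1$ is tangent to the
orbit. Together with the monodromy of the orbit, this implies that $\theta_{ij}=0$ unless $i=1$ or
$j=1$. We prove this in \S\ref{sec:sff}.

\paragraph{Curvature and Galois conjugation.}

The Gauss--Manin connection has no curvature, so $\theta_{23}=0$ leads to
$\theta_{21}\wedge\theta_{13}=0$. In \S\ref{sec:finite} we deduce that $V_2$ or $V_3$ is flat on the
subvariety. This is the only use of $g\geq 3$. By Galois conjugation $V_1$ is flat too, which leaves
room for only one orbit.

\paragraph{Origins of the method.}

Treating the eigenplanes simply as planes compatible with the Hodge structure is an idea of Matheus
and Wright \cite{MW}, who take limits of them using equidistribution. Reading the torsion condition
as a splitting of relative cohomology follows Filip \cite{Fil}, and Galois conjugates of flat
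subbundles are used as in \cite{Mo06a} and \cite{Wr14}. Closest in spirit to our argument is the
work of Baldi and Urbanik \cite{BU}, who place countably many arithmetic conditions in one algebraic
family and then apply the Ax--Schanuel theorem of Bl\'azquez-Sanz, Casale, Freitag and Nagloo
\cite{BCFN}. The device of restricting a flat connection form to a Zariski closure and studying its
image also appears in the proof of that theorem. In our situation enough of this image can be
computed by hand that no general theorem is needed.

\paragraph{Earlier finiteness results.}

Finiteness was first proved in particular strata: by M\"oller \cite{Mo08} in
$\Omega\cM_g(g-1,g-1)^{\rm hyp}$, by Bainbridge and M\"oller \cite{BM} in $\Omega\cM_3(3,1)$, and by
Matheus and Wright \cite{MW} in $\Omega\cM_g(2g-2)$ for $g$ an odd prime. In the first of these
cases the curves have since been classified, by Winsor \cite{Win} for $g=3$ and by Lee \cite{Lee}
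for all $g\geq3$.

The proof in \cite{BHM} goes through the strata of genus three in turn. It combines an analysis of
cusps with height bounds and computer algebra, and for one locus it relies, through \cite{MW}, on
the theorems of Eskin, Mirzakhani and Mohammadi \cite{EM,EMM}. Those theorems also underlie the
proofs of Hamenst\"adt \cite{Ham} and of Eskin, Filip and Wright \cite{EFW}. The latter covers all
trace fields of degree at least three, as well as orbit closures of higher dimension. Baldi and
Urbanik \cite{BU} reprove it from Filip's algebraic description of orbit closures and the
Ax--Schanuel theorem, and obtain an algorithm. We do not recover these more general results. Nor do
we bound the number of curves, which the method of \cite{BHM} does in principle outside the locus
just mentioned.

\section{Background on Veech surfaces and their eigenplanes}
\label{sec:background}

In this section we state the results that we quote, and derive from them the well-known description
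of cohomology over a single algebraically primitive orbit. Until \S\ref{sec:finite}, any genus
$g\geq2$ is allowed.

\paragraph{Strata.}

Fix one of the finitely many strata of $\Omega\cM_g$, and let $\cS$ be the finite cover obtained by
adding a level-three structure and labelling the set $\Sigma$ of zeros of $\omega$. This is a smooth
quasi-projective variety, on which $\GL_2^+(\IR)$ still acts. Let $E\to\cS$ be the vector bundle
with fibers $H^1(X,\Sigma;\IC)$, and $\nabla$ its Gauss--Manin connection. A subbundle is
\emph{flat} if $\nabla$ preserves it.

The kernel $V_0$ of the map to absolute cohomology is a flat subbundle of $E$ with trivial
monodromy. The intersection form pulls back to a flat alternating form $\langle\cdot,\cdot\rangle$
on $E$ with radical $V_0$. The holomorphic one-forms make up a subbundle $\Omega\subset E$ of rank
$g$, with $\Omega\cap V_0=0$ and with a tautological section $\omega$. The group $\Aut(\IC)$ acts on
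each fiber $H^1(X,\Sigma;\IQ)\otimes\IC$ through the coefficients. This action commutes with
parallel transport, since parallel transport preserves rational classes.

The relative periods of $\omega$ are local coordinates on $\cS$ (see \cite{Wr15}). In other words,
\begin{equation}
  \label{eq:periods}
  T\cS\longrightarrow E,\qquad \xi\longmapsto\nabla_\xi\,\omega
\end{equation}
is an isomorphism.

Algebraic de Rham cohomology makes $E$, $\nabla$, $V_0$, $\Omega$, $\omega$ and
$\langle\cdot,\cdot\rangle$ algebraic. The connection $\nabla$ has regular singularities, as do its
pullbacks, and regular flat algebraic connections are equivalent to local systems
\cite[II.7.9, II.4.6, II.5.9]{Del}. We use this in the following form.

\begin{theorem}[\cite{Del}]
  \label{thm:regular}
  If $W\to\cS$ is a morphism from a smooth variety, then every flat holomorphic subbundle of the
  pullback of $E$ to $W$ is algebraic.
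\end{theorem}

\paragraph{Veech surfaces.}

The following facts are standard; see \cite{Vee} and \cite{Wr15}. The $\GL_2^+(\IR)$-orbit
$M\subset\cS$ of a Veech surface is a closed connected complex submanifold of dimension two. The
plane
\[
  V_1=\IC\,\omega\oplus\IC\,\overline{\omega}\subset E
\]
is flat along $M$, and \eqref{eq:periods} identifies it with $TM$. The monodromy of $M$ acts on
$V_1$ as a finite index subgroup of the Veech group. The Veech group is a non-cocompact lattice, so
this subgroup contains two unipotent elements which do not commute.

\begin{theorem}[{Kenyon--Smillie \cite[Theorem~28]{KS}}]
  \label{thm:KS}
  The trace of any hyperbolic element of $\SL(X,\omega)$ generates the trace field over $\IQ$.
\end{theorem}

\begin{theorem}[{M\"oller \cite[Proposition~2.4, Theorem~2.7]{Mo06a}, \cite[Theorem~3.3]{Mo06b}}]
  \label{thm:moeller}
  Let $(X,\omega)$ be an algebraically primitive Veech surface with trace field $F\subset\IR$.
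  \begin{enumerate}
  \item[(a)] The field $F$ is totally real and acts on $H^1(X;\IQ)$ by endomorphisms of the Hodge
    structure, with $\lambda\in F$ multiplying $\omega$ by $\lambda$.
  \item[(b)] The difference of any two zeros of $\omega$ has finite order in $\Jac(X)$.
  \end{enumerate}
\end{theorem}

\paragraph{The eigenplanes of an orbit.}

For brevity, we call the orbit in $\cS$ of an algebraically primitive Veech surface a \emph{special
orbit}.

\begin{prop}
  \label{prop:planes}
  Over a special orbit $M$ there are flat subbundles $V_2,\dots,V_g$ of rank two such that
  $E|_M=V_0\oplus V_1\oplus\dots\oplus V_g$, and such that the following hold at every point of $M$.
  \begin{enumerate}
  \item[(i)] Each of $V_1,\dots,V_g$ contains a nonzero vector of $\Omega$.
  \item[(ii)] For each $i\geq1$ we have $V_i=\tau_iV_1$ for some $\tau_i\in\Aut(\IC)$.
  \item[(iii)] The Zariski closure of the monodromy group of $E|_M$ contains the group
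    $G=\SL(V_1)\times\dots\times\SL(V_g)$, acting trivially on $V_0$.
  \item[(iv)] The $V_i$ are pairwise orthogonal for $\langle\cdot,\cdot\rangle$.
  \end{enumerate}
\end{prop}

For $i\geq 1$ we write $\epsilon_i\in G$ for the element which is $-1$ on $V_i$ and $+1$ on the
other summands.

\begin{proof}
  Let $s\colon H^1(X;\IC)\to H^1(X,\Sigma;\IC)$ send a class to the relative class of its harmonic
  representative. The image of $s$ is a complement to $V_0$. Let $\gamma$ be a path between two
  zeros. By Theorem~\ref{thm:moeller}(b) there are an integer $n\geq1$ and an integral cycle $c$
  with $n\int_\gamma\alpha=\int_c\alpha$ for all holomorphic $\alpha$. By complex conjugation the
  same holds for all harmonic $\alpha$. Hence $s$ is defined over $\IQ$.

  Extend the $g$ embeddings of $F$ to automorphisms $\tau_1={\rm id},\tau_2,\dots,\tau_g$ of $\IC$.
  By Theorem~\ref{thm:moeller}(a), $H^1(X;\IQ)$ is a two-dimensional $F$-vector space. So
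  $H^1(X;\IC)$ is the direct sum of the planes $H_i=\tau_iH_1$ on which $F$ acts through $\tau_i$.
  Each $H_i$ is stable under complex conjugation and compatible with the Hodge decomposition, so it
  is spanned by a holomorphic form and its conjugate. In particular $s(H_1)=V_1$. Put
  $V_i=s(H_i)=\tau_iV_1$. These planes are flat along $M$ because $V_1$ is. This gives the
  splitting, (i) and (ii).

  For (iii), choose monodromy transformations $1+a$ and $1+b$ which restrict to noncommuting
  unipotents on $V_1$. Write $a=\sum_{i\geq1}a_i$ and $b=\sum_{i\geq1}b_i$ with
  $a_i,b_i\in\End(V_i)$. In a suitable basis of $V_1$ and its images under the $\tau_i$,
  \[
    a_i=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
    b_i=\begin{pmatrix}0&0\\ \tau_i(\mu)&0\end{pmatrix},\qquad \mu\neq0 .
  \]
  The trace of $(1+a)^n(1+b)$ on $V_1$ is $2+n\mu$. Taking $n$ large, Theorem~\ref{thm:KS} gives
  $F=\IQ(\mu)$, so the numbers $\tau_i(\mu)$ are distinct. The Lie algebra of the Zariski closure
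  contains $a=\log(1+a)$ and $b=\log(1+b)$, and
  \[
    [[a,b],a_i]=2\tau_i(\mu)\,a_i,\qquad [[a,b],b_i]=-2\tau_i(\mu)\,b_i .
  \]
  Being stable under ${\rm ad}[a,b]$, it contains the eigencomponents $a_i$ of $a$ and $b_i$ of $b$.
  These generate the Lie algebra of $G$.

  Finally, $G$ preserves $\langle\cdot,\cdot\rangle$ by (iii), and applying $\epsilon_i$ gives (iv).
\end{proof}

\section{The second fundamental form}
\label{sec:sff}

Throughout this section we assume that $\cS$ contains infinitely many special orbits. We construct a
variety $W$ which interpolates between infinitely many of them, and study how the eigenplanes move
over $W$.

\paragraph{The variety $W$.}

Let $\pi\colon B\to\cS$ be the space of tuples $(x;V_1,\dots,V_g)$, where $x\in\cS$ and the
$V_i\subset E_x$ are complex planes such that
\begin{itemize}
\item $E_x=V_0\oplus V_1\oplus\dots\oplus V_g$, with pairwise orthogonal summands, and
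\item $\omega\in V_1$, and $V_i\cap\Omega\neq0$ for all $i\geq1$.
\end{itemize}
No reality or rationality is required of the planes; in particular $V_1$ need not contain
$\overline\omega$. Thus $B$ is a locally closed algebraic subset of the bundle with fibers
$\Gr(2,E_x)^g$. Put $L_i=V_i\cap\Omega$. Since $\Omega$ has rank $g$,
\begin{equation}
  \label{eq:lines}
  L_0=0,\qquad \dim L_1=\dots=\dim L_g=1,\qquad \Omega=L_1\oplus\dots\oplus L_g .
\end{equation}

By Proposition~\ref{prop:planes}, the eigenplanes lift each special orbit $M$ to a copy
$\widetilde M\subset B$. The lift is holomorphic because the planes are flat. As the Zariski
topology is Noetherian, we may choose a Zariski closed set $Z\subset B$ which is minimal among those
containing infinitely many lifts. A connected complex manifold is not the union of two proper closed
analytic subsets, so each of these lifts lies in an irreducible component of $Z$. By minimality, $Z$
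is irreducible.

We pull back $E$, $\nabla$, $\Omega$ and $\omega$ to the smooth locus of $Z$, keeping their names.
There $E$ is the direct sum of the tautological algebraic subbundles $V_0,\dots,V_g$, with
projections $P_0,\dots,P_g$. The \emph{second fundamental form} of this splitting assigns to a
tangent vector $\xi$ the endomorphism $\theta(\xi)$ of $E$ given by
\[
  \theta(\xi)\,v=(1-P_j)\nabla_\xi v\qquad\text{for $v$ a local section of $V_j$.}
\]
By the Leibniz rule, $\theta$ is an algebraic map of vector bundles from the tangent bundle to
$\End(E)$. For an endomorphism $\phi$ of a fiber of $E$, we write
$\phi_{ij}=P_i\phi|_{V_j}\colon V_j\to V_i$ for its blocks. We have $\theta_{jj}=0$, and $V_j$ is
flat exactly when $\theta_{ij}=0$ for all $i$. In particular $\theta_{i0}=0$. Also, $\theta$
vanishes on vectors tangent to a lift $\widetilde M\subset Z$.

Let $W$ be the Zariski open dense subset of the smooth locus of $Z$ where $\theta$ has maximal rank.
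We call $w\in W$ a \emph{special point} if it lies on a lift $\widetilde M$ contained in $Z$. At
such a point we have the group $G$ of Proposition~\ref{prop:planes}, and we put
\[
  N_w=\theta(T_wW)\subset\End(E_w).
\]
The goal of this section is the following statement.

\begin{prop}
  \label{prop:vanishing}
  On $W$ we have $\theta_{ij}=0$ whenever $i\neq1$ and $j\neq1$.
\end{prop}

\paragraph{Special points.}

The first lemma reduces algebraic identities on $W$ to the special points. The second provides
symmetry at those points.

\begin{lemma}
  \label{lem:dense}
  If finitely many Zariski closed subsets of $W$ together contain all special points, then one of
  them is $W$.
\end{lemma}

\begin{proof}
  Let $Y$ be their union. The closed set $Y\cup(Z\smallsetminus W)$ contains every lift that $Z$
  contains, so it equals $Z$ by minimality. Thus $Y=W$, and $W$ is irreducible.
\end{proof}

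\begin{lemma}
  \label{lem:invariant}
  Let $w$ be a special point. The fiber at $w$ of any flat subbundle of $E|_W$ is $G$-invariant, and
  $N_w$ is invariant under conjugation by $G$.
\end{lemma}

\begin{proof}
  Let $\widetilde M\subset Z$ be the lift through $w$, and $M^\circ=\widetilde M\cap W$. The
  complement of $M^\circ$ in $\widetilde M$ is a proper closed analytic subset, so
  $\pi_1(M^\circ,w)$ surjects onto $\pi_1(\widetilde M,w)$. The stabilizer of a linear subspace is
  Zariski closed. By Proposition~\ref{prop:planes}(iii), any subbundle of $E$ or $\End(E)$ which is
  flat along $M^\circ$ therefore has a $G$-invariant fiber at $w$. This proves the first claim. For
  the second, we show that the subbundle $\theta(TW)\subset\End(E)$ is flat along $M^\circ$.

  Trivialize $E$ by parallel transport on a small analytic neighborhood $U\subset W$ of a point
  $p\in M^\circ$. The planes $V_1,\dots,V_g$ then define a holomorphic map
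  \[
    \delta\colon U\longrightarrow\Gr(2,E_p)^g .
  \]
  Its derivative at $u\in U$ is $\theta$, once the tangent space of the Grassmannian at $V_j(u)$ is
  identified with $\Hom\bigl(V_j(u),\bigoplus_{i\neq j}V_i(u)\bigr)$. Since $V_0$ is constant, this
  identification depends only on $\delta(u)$. By the choice of $W$, the map $\delta$ has constant
  rank. After shrinking $U$, it is thus a submersion onto a submanifold $D$. Then
  $\theta(T_uW)=T_{\delta(u)}D$ depends only on $\delta(u)$. But $\delta$ is locally constant on
  $M^\circ\cap U$, because the eigenplanes are flat along $M^\circ$.
\end{proof}

\paragraph{Deformations fixing $V_1$.}

We now use period coordinates and the holomorphic forms in the eigenplanes.

\begin{lemma}
  \label{lem:rigid}
  Let $w$ be a special point. If $\phi\in N_w$ vanishes on $V_1$, then $\phi=0$.
\end{lemma}

\begin{proof}
  Write $\phi=\theta(\xi)$, and let $\widetilde M\subset Z$ be the lift through $w$. Since $\omega$
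  is a section of $V_1$ and $\phi\,\omega=0$, we have $\nabla_\xi\,\omega\in V_1$. By
  \eqref{eq:periods}, this says that $d\pi(\xi)$ is tangent to $M$. Subtracting from $\xi$ a vector
  tangent to $\widetilde M$ does not change $\phi$, so we may assume $d\pi(\xi)=0$.

  Both $\Omega$ and $\nabla$ are pulled back from $\cS$, so $\nabla_\xi$ now takes local sections of
  $\Omega$ to vectors in $\Omega_w$. By \eqref{eq:lines} the projections $P_i$ preserve $\Omega$,
  and the $L_j=P_j\Omega$ are subbundles. Applying $P_i\nabla_\xi$ to a local section of $L_j$, we
  find $\phi_{ij}(L_j)\subset L_i$ for $i\neq j$.

  By Lemma~\ref{lem:invariant}, every $G$-conjugate of $\phi$ satisfies the hypothesis of the
  present lemma as well. With the convention $h_0=1$, we obtain
  \[
    h_i\,\phi_{ij}\,h_j^{-1}(L_j)\subset L_i\qquad\text{for all }(h_1,\dots,h_g)\in G .
  \]
  Suppose that some block $\phi_{ij}$ is nonzero. Then $j\geq1$ and $i\neq j$, and we can choose
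  $h_j$ such that $\phi_{ij}h_j^{-1}(L_j)$ is a line in $V_i$. If $i=0$, this contradicts $L_0=0$.
  If $i\geq 1$, we get a contradiction by choosing $h_i$ to take this line to one other than $L_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:vanishing}]
  Let $w$ be special and $\phi\in N_w$. By Lemma~\ref{lem:invariant}, the endomorphism
  $\phi+\epsilon_1\phi\epsilon_1$ lies in $N_w$. It vanishes on $V_1$ because $\phi_{11}=0$, so it
  is zero by Lemma~\ref{lem:rigid}. For $i,j\neq1$ its $(i,j)$ block is $2\phi_{ij}$. Thus
  $\theta_{ij}$ vanishes at all special points, and hence on $W$ by Lemma~\ref{lem:dense}.
\end{proof}

\section{Finiteness in all strata}
\label{sec:finite}

In this section we prove Theorem~\ref{thm:main}. We keep the assumption and the notation of
\S\ref{sec:sff}, and now suppose that $g\geq3$.

\begin{prop}
  \label{prop:flat}
  At least one of the bundles $V_2$ and $V_3$ is flat on $W$.
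\end{prop}

\begin{proof}
  Let $v$ be a local section of $V_3$, and let $\xi,\eta$ be local vector fields on $W$. By
  Proposition~\ref{prop:vanishing}, $\nabla_\eta v$ is the sum of a section of $V_3$ and the section
  $\theta_{13}(\eta)v$ of $V_1$. As $\theta_{23}=0$, it follows that
  \[
    P_2\nabla_\xi\nabla_\eta v=\theta_{21}(\xi)\,\theta_{13}(\eta)\,v
    \qquad\text{and}\qquad P_2\nabla_{[\xi,\eta]}v=0 .
  \]
  Since $[\nabla_\xi,\nabla_\eta]=\nabla_{[\xi,\eta]}$, at a special point $w$ we obtain
  \begin{equation}
    \label{eq:curvature}
    \phi_{21}\psi_{13}=\psi_{21}\phi_{13}\qquad\text{for all }\phi,\psi\in N_w .
  \end{equation}
  By Lemma~\ref{lem:invariant} we may replace $\phi$ by $\epsilon_2\phi\epsilon_2$. This changes the
  sign of the left side of \eqref{eq:curvature} and does not change the right side. Therefore
  $\phi_{21}\psi_{13}=0$ for all $\phi,\psi\in N_w$. Conjugating $\phi$ by $\SL(V_1)$ gives
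  $\phi_{21}h\psi_{13}=0$ for all $h\in\SL(V_1)$, and so $\phi_{21}=0$ or $\psi_{13}=0$. As $\phi$
  and $\psi$ are arbitrary, one of $\theta_{21}$ and $\theta_{13}$ vanishes on all of $T_wW$. By
  Lemma~\ref{lem:dense}, one of them vanishes identically on $W$.

  If $\theta_{13}=0$, then $V_3$ is flat by Proposition~\ref{prop:vanishing}. Suppose that
  $\theta_{21}=0$. For local sections $v_1$ of $V_1$ and $v_2$ of $V_2$, differentiating
  $\langle v_1,v_2\rangle=0$ gives
  \[
    \langle v_1,\theta_{12}(\xi)v_2\rangle=-\langle\theta_{21}(\xi)v_1,v_2\rangle=0 .
  \]
  The form is nondegenerate on $V_1$, because the splitting is orthogonal and the radical is $V_0$.
  Hence $\theta_{12}=0$, and $V_2$ is flat by Proposition~\ref{prop:vanishing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  If the theorem fails in genus $g\geq3$, then for some stratum the cover $\cS$ contains infinitely
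  many special orbits. Construct $Z$ and $W$ as in \S\ref{sec:sff}, and choose by
  Proposition~\ref{prop:flat} an index $k\in\{2,3\}$ such that $V_k$ is flat on $W$. We claim that
  $V_1$ is flat on $W$ as well.

  Let $\mathcal A$ be the set of flat subbundles $A\subset E|_W$ of rank two with $A\cap V_0=0$. Fix
  a special point $w_0$. By Lemma~\ref{lem:invariant}, the fiber at $w_0$ of any $A\in\mathcal A$ is
  $G$-invariant. The planes $V_1(w_0),\dots,V_g(w_0)$ are pairwise nonisomorphic irreducible
  representations of $G$, and $G$ acts trivially on $V_0$, so this fiber is one of these planes. A
  flat subbundle is determined by one fiber, so $\mathcal A$ is finite.

  Now let $w$ be any special point. The monodromy group of $W$ at $w$ preserves $V_k(w)$ and
  commutes with $\Aut(\IC)$. By Proposition~\ref{prop:planes}(ii) it also preserves $V_1(w)$, which
  is therefore the fiber of some $A\in\mathcal A$. So the finitely many sets
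  \[
    \{w\in W : V_1(w)=A(w)\},\qquad A\in\mathcal A,
  \]
  contain all special points. They are Zariski closed by Theorem~\ref{thm:regular}. By
  Lemma~\ref{lem:dense} one of them is $W$, which proves the claim.

  Since $\omega$ is a section of the flat bundle $V_1$, we have $\nabla_\xi\,\omega\in V_1$ for all
  $\xi\in TW$. By \eqref{eq:periods}, the derivative of $\pi|_W$ has rank at most two. The Zariski
  closure of $\pi(Z)$ in $\cS$ is thus an irreducible variety of dimension at most two. Any special
  orbit in it is a closed analytic subset of dimension two, and so is the whole variety. This is a
  contradiction, because $\pi(Z)$ contains infinitely many special orbits.
\end{proof}

\begin{rem}
  The role of the third plane can be seen in $\Omega\cM_2(2)$, where finiteness fails. There
  $V_0=0$, and for every symplectic plane $V_1$ containing $\omega$, the plane $V_2=V_1^\perp$
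  automatically contains a nonzero holomorphic form. Proposition~\ref{prop:vanishing} holds but is
  empty, and there is no counterpart of \eqref{eq:curvature}.
\end{rem}

\end{document}
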